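# Xu's Sobolev orthogonal polynomials on the ball: a proof by boundary values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu found an explicit orthogonal polynomial basis, with its norms, for the inner product $\int_B\Delta[(1-\|x\|^2)f]\,\Delta[(1-\|x\|^2)g]\,dx$ on the unit ball. We give a short proof in every dimension. Green's identity separates different degrees. Within one degree, the divergence theorem moves the inner product to the sphere, where orthogonality and norms can be read off together. The only properties of Jacobi polynomials used are the two that define them.

## 1. The theorem

Let $d\ge1$, let $B$ be the unit ball of $\mathbb R^d$, and let $S$ be its boundary. The surface measure $d\sigma$ on $S$ (counting measure if $d=1$) has total mass $\omega=d\operatorname{vol}(B)$. Put
$$
w=1-\|x\|^2,\qquad Tf=\Delta(wf),
$$
$$
(f,g)_B=\frac1\omega\int_B fg\,dx,\qquad (f,g)_S=\frac1\omega\int_S fg\,d\sigma .
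$$
The Sobolev inner product in question is
$$
\langle f,g\rangle_\Delta=\frac1{4d^2\operatorname{vol}(B)}\int_B\Delta(wf)\,\Delta(wg)\,dx=\frac1{4d}\,(Tf,Tg)_B .
$$

Let $\Pi_n$ be the space of real polynomials of degree at most $n$, and $\mathcal P_n$ the space of homogeneous ones of degree $n$. Both are $\{0\}$ if $n<0$. Let $\mathcal V_n(\Delta)$ be the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$ for $\langle\cdot,\cdot\rangle_\Delta$. Let $\mathcal V_n^\mu$ be the same complement for the ordinary inner product $\int_B fg\,w^\mu dx$.

Let $\mathcal H_m$ be the space of harmonic polynomials in $\mathcal P_m$, and let $\{Y^m_\nu\}_\nu$ be a basis of it that is orthonormal for $(\cdot,\cdot)_S$. Write $\beta_m=m+\frac{d-2}2$, and let $P_k^{(\mu,\beta)}$ be the Jacobi polynomial.

**Theorem** (Xu [8, Theorem 2.4]). *For every $n\ge0$, the polynomials*
$$
Q^n_{0,\nu}=Y^n_\nu,\qquad
Q^n_{j,\nu}=w\,P_{j-1}^{(2,\beta_{n-2j})}(2\|x\|^2-1)\,Y^{n-2j}_\nu\quad(1\le j\le n/2)
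$$
*form a mutually orthogonal basis of $\mathcal V_n(\Delta)$. Their squared norms are*
$$
\langle Q^n_{0,\nu},Q^n_{0,\nu}\rangle_\Delta=\frac{2n+d}{d},\qquad
\langle Q^n_{j,\nu},Q^n_{j,\nu}\rangle_\Delta=\frac{2j^2(j+1)^2}{d\,(n+d/2)}\quad(j\ge1).
\tag{1}
$$

**A correction.** The arXiv text of [8] has $8$ in place of $2$ in the last numerator. That value is the squared norm of $2Q^n_{j,\nu}$, because the computation there uses the factor $1-s$ with $s=2\|x\|^2-1$, and $1-s=2w$. For a direct check take $d=n=2$ and $j=1$. Then $Q=w$ and $TQ=16\|x\|^2-8$, so
$$
\langle Q,Q\rangle_\Delta=4\int_0^1(2t-1)^2dt=\frac43,
$$
in agreement with (1).

## 2. Earlier proofs, and what is new

The problem arose in work of Atkinson and Hansen [1] on the nonlinear Poisson equation. Xu's solution rests on the identity
$$
TQ^n_{j,\nu}=4j(j+1)\,P_j^{(0,\beta_{n-2j})}(2\|x\|^2-1)\,Y^{n-2j}_\nu\qquad(j\ge1).
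\tag{2}
$$
He writes $\Delta$ in polar coordinates and reduces $T$ to an ordinary differential operator. He then derives (2) from the Jacobi differential equation and two contiguous relations, and finishes with the formula for the Jacobi norms. Piñar and Xu [6] use the theorem as an input for a related inner product.

I know of two other routes in the literature.

* Li and Xu [5, Lemma 3.2] compute the iterated Laplacians of ball polynomials with negative parameter. Their formulas contain (2), and rest on an extension of the Jacobi polynomials to negative indices.
* Dyda, Kuznetsov and Kwaśnicki [3, Theorem 3] use Meijer $G$-functions to diagonalize $P\mapsto(-\Delta)^{\alpha/2}(w_+^{\alpha/2}P)$. The case $\alpha=4$, combined with Green's identity, handles the polynomials with $j\ge1$. Xu [9] treats the gradient inner product in a similar way, with an eigenvalue relation taken from the Jacobi differential equation.

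All these routes compute the image of each basis polynomial under a differential operator, and then need the Jacobi norm formula.

**The new point is that $TQ^n_{j,\nu}$ need not be computed.** It is enough to know that it lies in $\mathcal V_n^0$ and to know its values on $S$. Each of these facts takes one line. The resulting proof uses no polar form of $\Delta$, no Jacobi differential equation, no contiguous relation or differentiation formula, and no formula for Jacobi norms or leading coefficients. Identity (2) becomes a corollary.

The individual tools have precedents, and I claim only the resulting proof as new. Figueroa [4] works with spaces of ball polynomials by integration by parts, in order to estimate projection errors. The membership in $\mathcal V_n^0$ proved below also follows from two applications of his Proposition 3.2(iii). The lemma in Section 4 is the boundary analogue of his Proposition 3.4, and has the same proof by Euler's identity.

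## 3. Classical background

We use two textbook facts about spherical harmonics [2, §4.1], both immediate when $d=1$:
$$
\dim\mathcal H_m=\dim\mathcal P_m-\dim\mathcal P_{m-2},\qquad
(Y,g)_S=0\quad(Y\in\mathcal H_m,\ g\in\Pi_{m-1}).
\tag{3}
$$
In particular, the $Y^m_\nu$ of all degrees together are orthonormal on $S$.

For $\mu,\beta>-1$, the Jacobi polynomial $P_k^{(\mu,\beta)}$ is the polynomial of degree $k$ defined by [7, §4.1]
$$
\int_0^1P_k^{(\mu,\beta)}(2t-1)\,t^i\,(1-t)^\mu t^\beta\,dt=0\quad(0\le i<k),
\qquad P_k^{(\mu,\beta)}(1)=\binom{k+\mu}{k}.
\tag{4}
$$

These facts give the classical ball polynomials [2, Proposition 5.2.1]:
$$
P_k^{(\mu,\beta_m)}(2\|x\|^2-1)\,Y\in\mathcal V^\mu_{m+2k}\qquad(Y\in\mathcal H_m).
\tag{5}
$$
For completeness we recall why. If $g\in\mathcal P_\ell$ with $\ell<m+2k$, the integral of the polynomial in (5) against $g\,w^\mu$ over $B$ is
$$
\int_S Yg\,d\sigma\ \cdot\int_0^1P_k^{(\mu,\beta_m)}(2r^2-1)\,(1-r^2)^\mu\,r^{m+\ell+d-1}\,dr .
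$$
By (3) and parity, the first factor vanishes unless $\ell=m+2i$ with $0\le i<k$. In that case the second factor vanishes by (4), on setting $t=r^2$.

## 4. The proof

**Lemma.** *If $F,G\in\mathcal V^0_n$, then $(F,G)_S=(2n+d)\,(F,G)_B$.*

*Proof.* The divergence theorem for the vector field $FG\,x$ gives
$$
(F,G)_S=d\,(F,G)_B+(x\cdot\nabla F,\,G)_B+(F,\,x\cdot\nabla G)_B .
$$
By Euler's identity, $x\cdot\nabla F-nF$ and $x\cdot\nabla G-nG$ lie in $\Pi_{n-1}$. So each of the last two terms equals $n\,(F,G)_B$. ∎

*Proof of the Theorem.* We first show that
$$
TQ^n_{j,\nu}\in\mathcal V^0_n,\qquad\text{and}\qquad TQ^n_{j,\nu}=c_j\,Y^{n-2j}_\nu\ \text{ on }S,
\tag{6}
$$
where $c_0=-2(2n+d)$ and $c_j=4j(j+1)$ for $j\ge1$. Write $Q=Q^n_{j,\nu}$ and $Y=Y^{n-2j}_\nu$. Clearly $Q$ and $TQ$ lie in $\Pi_n$.

If $j=0$, then $TQ=-2dY-4\,x\cdot\nabla Y=c_0Y$. This lies in $\mathcal V_n^0$ by (5) with $k=0$.

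If $j\ge1$, then $Q=wP$ with $P\in\mathcal V^2_{n-2}$, by (5). Both $w^2P$ and its gradient vanish on $S$. For $g\in\Pi_{n-1}$ we have $\Delta g\in\Pi_{n-3}$, so Green's identity gives
$$
(TQ,g)_B=(\Delta(w^2P),\,g)_B=(w^2P,\,\Delta g)_B=0 .
$$
On $S$ we have $w=0$ and $\|\nabla w\|=2$, so the product rule and (4) give
$$
TQ=\Delta(w^2P)=2\|\nabla w\|^2P=8\binom{j+1}{2}Y=c_jY\quad\text{on }S.
$$
This proves (6).

By the first part of (6), $\langle Q^n_{j,\nu},Q^{n'}_{j',\nu'}\rangle_\Delta=0$ when $n\ne n'$. When $n=n'$, the Lemma and the second part give
$$
\langle Q^n_{j,\nu},Q^{n}_{j',\nu'}\rangle_\Delta
=\frac{c_jc_{j'}\,(Y^{n-2j}_\nu,Y^{n-2j'}_{\nu'})_S}{4d(2n+d)}
=\frac{c_j^2}{4d(2n+d)}\,\delta_{jj'}\delta_{\nu\nu'} .
$$
This proves mutual orthogonality and both formulas in (1).

The norms are nonzero, so the $Q^n_{j,\nu}$ are linearly independent. By (3), there are $\sum_j\dim\mathcal H_{n-2j}=\dim\mathcal P_n$ of them for each $n$. Hence, for every $N$, those with $n\le N$ form an orthogonal basis of $\Pi_N$. It follows that those with $n=N$ form a basis of $\mathcal V_N(\Delta)$. ∎

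The argument did not assume that $\langle\cdot,\cdot\rangle_\Delta$ is positive definite on polynomials. That follows from the existence of an orthogonal basis with positive squared norms.

## 5. Two consequences

**Corollary 1.** *Identity (2) holds.*

*Proof.* Both sides lie in $\mathcal V^0_n$, by (5) and (6). They agree on $S$, by (6) and $P_j^{(0,\beta)}(1)=1$. By the Lemma, their difference has norm zero in $L^2(B)$. ∎

The theorem also has a form that mentions no basis. The decomposition below is Xu's ([8], in the form stated in [9, Remark 2.1]). The norm formula shows that on $\mathcal V_n(\Delta)$ the Sobolev norm is a boundary integral without derivatives.

**Corollary 2.** *We have $\mathcal V_n(\Delta)=\mathcal H_n\oplus w\,\mathcal V^2_{n-2}$. If $f=Y+wP$ with $Y\in\mathcal H_n$ and $P\in\mathcal V^2_{n-2}$, then*
$$
\langle f,f\rangle_\Delta=\frac{2n+d}{d}\,(Y,Y)_S+\frac{16}{d(2n+d)}\,(P,P)_S .
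$$

*Proof.* The polynomials $Q^n_{j,\nu}/w$ with $j\ge1$ are linearly independent elements of $\mathcal V^2_{n-2}$. Their number is $\dim\mathcal P_{n-2}=\dim\mathcal V^2_{n-2}$, so they span that space. This gives the decomposition.

By (6), $Tf\in\mathcal V^0_n$, and the computation in its proof gives $Tf=-2(2n+d)Y+8P$ on $S$. Since $(Y,P)_S=0$ by (3), the Lemma yields the formula. ∎

## References

Statement numbers refer to the arXiv versions where these are listed.

1. K. Atkinson and O. Hansen, *Solving the nonlinear Poisson equation on the unit disk*, J. Integral Equations Appl. 17 (2005), 223–241.
2. C. F. Dunkl and Y. Xu, *Orthogonal Polynomials of Several Variables*, 2nd ed., Cambridge University Press, 2014.
3. B. Dyda, A. Kuznetsov and M. Kwaśnicki, *Fractional Laplace operator and Meijer G-function*, Constr. Approx. 45 (2017); arXiv:1509.08529.
4. L. E. Figueroa, *Orthogonal polynomial projection error measured in Sobolev norms in the unit ball*, J. Approx. Theory 220 (2017); arXiv:1607.00930.
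5. H. Li and Y. Xu, *Spectral approximation on the unit ball*, SIAM J. Numer. Anal. 52 (2014); arXiv:1310.2283.
6. M. Piñar and Y. Xu, *Orthogonal polynomials and partial differential equations on the unit ball*, Proc. Amer. Math. Soc. 137 (2009), 2979–2987; arXiv:0712.3091.
7. G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.
8. Y. Xu, *A family of Sobolev orthogonal polynomials on the unit ball*, J. Approx. Theory 138 (2006), 232–241; arXiv:math/0507580.
9. Y. Xu, *Sobolev orthogonal polynomials defined via gradient on the unit ball*, J. Approx. Theory 152 (2008); arXiv:math/0612527.
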